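# M-TF equivalence and the Newton polytope: a proof from one filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asai and Iyama proved that the closures of the $M$-TF equivalence classes of an object $M$ in an abelian length category form the normal fan of the Newton polytope of $M$. We give a short proof in the same generality. We fix one filtration of $M$ and maximize a linear form on each factor separately. The description of the faces of the Newton polytope, which the original proof quotes, is not needed and follows as a corollary.

## 1. The theorem

Let $\mathcal A$ be an abelian length category with $n<\infty$ isomorphism classes of simple objects, and put $V=K_0(\mathcal A)\otimes\mathbb R\cong\mathbb R^n$. For $\theta\in V^*$, write $\theta(X)=\theta([X])$ and define

$$
\begin{aligned}
\mathcal T_\theta&=\{X:\theta(Y)>0\text{ for every nonzero quotient }Y\text{ of }X\},\\
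\mathcal F_\theta&=\{X:\theta(L)<0\text{ for every nonzero subobject }L\text{ of }X\}.
\end{aligned}
$$

Define $\overline{\mathcal T}_\theta$ and $\overline{\mathcal F}_\theta$ by the corresponding weak inequalities. The category of *$\theta$-semistable* objects is $\mathcal W_\theta=\overline{\mathcal T}_\theta\cap\overline{\mathcal F}_\theta$. A nonzero object $X$ is *$\theta$-stable* if $\theta(X)=0$ and $\theta(L)<0$ whenever $0\ne L\subsetneq X$.

Fix $M\in\mathcal A$. Two standard facts are needed to define $M$-TF equivalence. They are the only results on stability that we use.

**(S1)** [BKT, Proposition 3.1] The pairs $(\mathcal T_\theta,\overline{\mathcal F}_\theta)$ and $(\overline{\mathcal T}_\theta,\mathcal F_\theta)$ are torsion pairs. In particular, all four classes are closed under extensions. The object $M$ has a unique subobject $\mathrm t_\theta M\in\mathcal T_\theta$ with quotient in $\overline{\mathcal F}_\theta$, and a unique subobject $\bar{\mathrm t}_\theta M\in\overline{\mathcal T}_\theta$ with quotient in $\mathcal F_\theta$. They satisfy $\mathrm t_\theta M\subseteq\bar{\mathrm t}_\theta M$ and
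$$\mathrm w_\theta M:=\bar{\mathrm t}_\theta M/\mathrm t_\theta M\in\mathcal W_\theta .$$

**(S2)** [K, R] The category $\mathcal W_\theta$ is closed under kernels, cokernels and extensions in $\mathcal A$. It is an abelian length category whose simple objects are the $\theta$-stable objects.

For $X\in\mathcal W_\theta$, let $\operatorname{supp}_\theta X$ be the set of isomorphism classes of its composition factors in $\mathcal W_\theta$. Following [AI], two forms $\theta,\eta\in V^*$ are **$M$-TF equivalent** if

$$
\mathrm t_\theta M=\mathrm t_\eta M,\qquad
\bar{\mathrm t}_\theta M=\bar{\mathrm t}_\eta M,\qquad
\operatorname{supp}_\theta(\mathrm w_\theta M)=\operatorname{supp}_\eta(\mathrm w_\eta M).
$$

Let $\mathsf{TF}(M)$ be the set of equivalence classes and $\Sigma(M)$ the set of their closures.

The subobjects of $M$ have only finitely many classes in $K_0(\mathcal A)$. The **Newton polytope** of $M$ is the lattice polytope

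$$P=\mathrm N(M)=\operatorname{conv}\{[L]:L\subseteq M\}.$$

Its nonempty faces are the sets $P_\theta=\{v\in P:\theta(v)=\max\theta(P)\}$. The normal cone of a face $F$ is $\sigma_F=\{\theta:F\subseteq P_\theta\}$, and $\Sigma(P)$ is the set of all normal cones.

A *generalized fan* is a set of polyhedral cones, not necessarily strongly convex, that is closed under taking faces and in which any two cones meet in a common face. We write $\sigma^\circ$ for the relative interior of $\sigma$.

**Theorem 1** (Asai–Iyama [AI, Theorems 1.4 and 1.7]).

1. $\Sigma(M)=\Sigma(P)$. In particular, $\Sigma(M)$ is a finite, complete, rational generalized fan.
2. The maps $E\mapsto\overline E$ and $\sigma\mapsto\sigma^\circ$ are mutually inverse bijections between $\mathsf{TF}(M)$ and $\Sigma(M)$.
3. For $\sigma\in\Sigma(M)$, the decomposition $\sigma=\bigsqcup_\tau\tau^\circ$ over the faces $\tau$ of $\sigma$ is its decomposition into $M$-TF equivalence classes.
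4. The maps $F\mapsto\sigma_F$ and $\sigma\mapsto P_\theta$, for any $\theta\in\sigma^\circ$, are mutually inverse order-reversing bijections between the nonempty faces of $P$ and $\Sigma(M)$. Moreover, $\dim\sigma_F=n-\dim F$.

## 2. Previous work and what is new

Baumann, Kamnitzer and Tingley [BKT, §1.4] described the subobjects whose classes lie on a given face of $P$. Fei [F1, F2] and Aoki, Higashitani, Iyama, Kase and Mizuno [AHIKM] developed this description and related normal fans of Newton polytopes to tilting theory. Theorem 1 is due to Asai and Iyama, and has since been applied in [A2].

The only earlier proof of Theorem 1 that I know is in [AI, §3.3]. It passes through eight intermediate statements, numbered 3.13–3.20, in three stages.

- Limit and perturbation arguments determine the closure $\overline E$ of a class $E$, and compare the canonical sequences on $E$ with those on $\overline E$.
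- An auxiliary set of subobjects is attached to each form. Membership in a closure is translated into an inclusion of these sets, and equivalence into mutual membership in closures.
- The face description, quoted from [AHIKM, Lemmas 5.19 and 5.20], connects these sets with $P$.

**What is new here is the proof.** Proposition 2 identifies the equivalence relation directly, using the additivity formula (3). It involves no closures or perturbations, no comparison between different equivalence classes, and no prior result about Newton polytopes. All four parts of Theorem 1 then reduce to the textbook properties of normal fans, which [AI] also uses. Section 3 contains the whole argument.

The tools are classical. Intersecting a subobject with a filtration is the usual step in proving the Jordan–Hölder theorem. Harder–Narasimhan filtrations refined by stable factors appear, for example, in [DW]. Chindris [C] and Asai [A1, Lemma 2.7] used stable composition factors to study the cone of forms for which a given module is semistable. The easy equivalence (a)⇔(b) below is [AI, Proposition 3.14(a)], and we reprove it. The shortcut is the direct proof of (b)⇔(c).

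Sections 4 and 5 are not needed for Theorem 1. They recover the face description, the explicit description of the cones, and the facet theorem [AI, Theorem 1.8].

## 3. Proof of Theorem 1

For $X\in\mathcal A$, let $\operatorname{Max}_\theta X$ be the set of subobjects of $X$ on which $\theta$ takes its largest value. Since $\theta(X/L)=\theta(X)-\theta(L)$, the definitions say that

$$
\begin{aligned}
X\in\mathcal T_\theta&\iff\operatorname{Max}_\theta X=\{X\},\\
X\text{ is }\theta\text{-stable}&\iff\operatorname{Max}_\theta X=\{0,X\}\text{ and }X\neq0,\\
X\in\mathcal F_\theta&\iff\operatorname{Max}_\theta X=\{0\}.
\end{aligned}
\tag{1}
$$

If $A\subseteq B\subseteq M$ and at least one of $A,B$ lies in $\operatorname{Max}_\theta M$, then the maximum of $\theta$ between $A$ and $B$ is its overall maximum. Hence

$$
\operatorname{Max}_\theta(B/A)=\{L/A: L\in\operatorname{Max}_\theta M,\ A\subseteq L\subseteq B\}.
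\tag{2}
$$

Now fix $\theta$. Lift a composition series of $\mathrm w_\theta M$ in $\mathcal W_\theta$ to a filtration

$$
0=M_{-1}\subseteq M_0\subsetneq M_1\subsetneq\dots\subsetneq M_r\subseteq M_{r+1}=M,
$$

where $M_0=\mathrm t_\theta M$, $M_r=\bar{\mathrm t}_\theta M$ and $r\ge0$. Put $G_i=M_i/M_{i-1}$ for $0\le i\le r+1$.

**Proposition 2.** For $\eta\in V^*$, the following are equivalent.

- (a) $\eta$ is $M$-TF equivalent to $\theta$.
- (b) $G_0\in\mathcal T_\eta$, the objects $G_1,\dots,G_r$ are $\eta$-stable, and $G_{r+1}\in\mathcal F_\eta$.
- (c) $\operatorname{Max}_\eta M=\operatorname{Max}_\theta M$.
- (d) $P_\eta=P_\theta$.

*Proof.* By construction, (b) holds for $\eta=\theta$.

**(a)⇔(b).** If (a) holds, then $G_0=\mathrm t_\eta M$, $G_{r+1}=M/\bar{\mathrm t}_\eta M$, and $G_1,\dots,G_r$ belong to $\operatorname{supp}_\eta(\mathrm w_\eta M)$. This gives (b). If (b) holds, closure under extensions gives $M/M_0\in\overline{\mathcal F}_\eta$ and $M_r\in\overline{\mathcal T}_\eta$. So $M_0=\mathrm t_\eta M$ and $M_r=\bar{\mathrm t}_\eta M$, and $G_1,\dots,G_r$ are the composition factors of $\mathrm w_\eta M$ in $\mathcal W_\eta$. This gives (a).

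**(b)⇒(c).** For $L\subseteq M$, let $L_i$ be the image of $L\cap M_i$ in $G_i$. Since $L_i\cong(L\cap M_i)/(L\cap M_{i-1})$, we have

$$
\eta(L)=\eta(L_0)+\eta(L_1)+\dots+\eta(L_{r+1}).
\tag{3}
$$

By (b) and (1), the conditions $L_i\in\operatorname{Max}_\eta G_i$ for all $i$ read

$$
L_0=G_0,\qquad L_i\in\{0,G_i\}\quad(1\le i\le r),\qquad L_{r+1}=0.
\tag{$*$}
$$

Each of $L=M_0,\dots,M_r$ satisfies $(*)$, so the summands in (3) can be maximized simultaneously. Therefore

$$
\operatorname{Max}_\eta M=\{L\subseteq M: L\text{ satisfies }(*)\}.
\tag{4}
$$

The right side does not involve $\eta$. Since $\theta$ also satisfies (b), we obtain (c).

**(c)⇒(b).** By (4) applied to $\theta$, the objects $M_0,\dots,M_r$ lie in $\operatorname{Max}_\theta M=\operatorname{Max}_\eta M$. So (2) applies to every pair $M_{i-1}\subseteq M_i$ and to both forms. It gives $\operatorname{Max}_\eta G_i=\operatorname{Max}_\theta G_i$ for $0\le i\le r+1$. By (1), condition (b) passes from $\theta$ to $\eta$.

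**(c)⇔(d).** For every form $\zeta$, we have $P_\zeta=\operatorname{conv}\{[L]:L\in\operatorname{Max}_\zeta M\}$ and $\operatorname{Max}_\zeta M=\{L\subseteq M:[L]\in P_\zeta\}$. ∎

The following facts hold for any lattice polytope $P$ in $V$; see [Z, §7.1]. The appendix verifies them.

**(N)** The set $\Sigma(P)$ is a finite, complete, rational generalized fan. The cone $\sigma_F$ has dimension $n-\dim F$ and is the closure of its relative interior
$$\sigma_F^\circ=\{\theta:P_\theta=F\}.$$
Its faces are the cones $\sigma_G$ with $G\supseteq F$. Moreover, $\sigma_G\subseteq\sigma_F$ if and only if $F\subseteq G$.

*Proof of Theorem 1.* By (a)⇔(d), the $M$-TF equivalence classes are exactly the sets $\{\theta:P_\theta=F\}=\sigma_F^\circ$. Their closures are the cones $\sigma_F$. Parts 1, 2 and 4 now follow from (N). Part 3 is the identity
$$\sigma_F=\bigsqcup_{G\supseteq F}\{\theta:P_\theta=G\},$$
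which holds by the definition of $\sigma_F$. ∎

## 4. By-products

Keep $\theta$ and its filtration. The next two results are inputs to the proof in [AI]. Here they are consequences of (4).

**Corollary 3** ([BKT, §1.4]). We have
$$\operatorname{Max}_\theta M=\{L:\mathrm t_\theta M\subseteq L\subseteq\bar{\mathrm t}_\theta M,\ \ L/\mathrm t_\theta M\in\mathcal W_\theta\}.$$
In particular, $\mathrm t_\theta M$ and $\bar{\mathrm t}_\theta M$ are the least and greatest elements of $\operatorname{Max}_\theta M$.

*Proof.* The first and last conditions in $(*)$ say that $M_0\subseteq L\subseteq M_r$. Since $M_0$ is a maximizer, such an $L$ is a maximizer if and only if $\theta(L/M_0)=0$. A subobject of the semistable object $M_r/M_0$ is semistable if and only if $\theta$ vanishes on it. ∎

Asai and Iyama also state a second form of their definition. It replaces equality of supports by the condition that the common object $\mathrm w_\theta M=\mathrm w_\eta M$ has the same subobjects in $\mathcal W_\theta$ as in $\mathcal W_\eta$. The two forms agree. The second gives the same composition series, hence the same support. The first implies the second by Proposition 2(c) and Corollary 3.

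**Corollary 4** ([AI, Proposition 3.14]). The class $E$ of $\theta$ is described by Proposition 2(b), and

$$
\begin{aligned}
\overline E&=\{\eta: G_0\in\overline{\mathcal T}_\eta,\ \ G_1,\dots,G_r\in\mathcal W_\eta,\ \ G_{r+1}\in\overline{\mathcal F}_\eta\},\\
\operatorname{span}\overline E&=\{\eta:\eta(G_1)=\dots=\eta(G_r)=0\}.
\end{aligned}
$$

*Proof.* We have shown that $\overline E=\sigma_{P_\theta}=\{\eta:\operatorname{Max}_\theta M\subseteq\operatorname{Max}_\eta M\}$. The conditions in the first formula say that
$$G_i\in\operatorname{Max}_\eta G_i\quad(0\le i\le r),\qquad 0\in\operatorname{Max}_\eta G_i\quad(1\le i\le r+1).$$
If $\eta\in\overline E$, then $M_0,\dots,M_r\in\operatorname{Max}_\eta M$, and these conditions follow from (2). Conversely, if they hold, every $L$ satisfying $(*)$ maximizes each summand of (3). Hence $\eta\in\overline E$.

By (4), the class of each $L\in\operatorname{Max}_\theta M$ is $[M_0]$ plus a sum of some of $[G_1],\dots,[G_r]$. Also $[M_0],\dots,[M_r]\in P_\theta$. So $[G_1],\dots,[G_r]$ span the direction space of $P_\theta$. Their annihilator contains $\sigma_{P_\theta}$ and has the same dimension, which proves the second formula. ∎

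## 5. Facets of maximal cones

Order $V$ coordinatewise in the basis of simple objects. Let $\sigma=\sigma_{\{v\}}$ be the maximal cone corresponding to a vertex $v$ of $P$. For $\theta\in\sigma^\circ$, the nested subobjects $\mathrm t_\theta M\subseteq\bar{\mathrm t}_\theta M$ both have class $v$, so they coincide. Call this subobject $T$. By Theorem 1, it does not depend on $\theta\in\sigma^\circ$. Following [AI], put

$$
\partial^+\sigma=\{\eta\in\sigma:T\notin\mathcal T_\eta\},\qquad
\partial^-\sigma=\{\eta\in\sigma:M/T\notin\mathcal F_\eta\}.
$$

**Theorem 5** ([AI, Theorem 1.8]).

1. Each facet of $\sigma$ is contained in exactly one of $\partial^+\sigma$ and $\partial^-\sigma$.
2. Each of $\partial^\pm\sigma$ is the union of the facets it contains.
3. Let $u$ be a vertex such that $\tau=\sigma\cap\sigma_{\{u\}}$ is a facet of $\sigma$. Then either $u<v$ and $\tau\subseteq\partial^+\sigma$, or $u>v$ and $\tau\subseteq\partial^-\sigma$.

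*Proof.* As in [AI, §4], we use the edges at $v$. By Corollary 3, every face $P_\eta$ has a least point $[\mathrm t_\eta M]$ and a greatest point $[\bar{\mathrm t}_\eta M]$. In particular, the endpoints of every edge are comparable.

Let $\eta\in\sigma$, so that $T\in\operatorname{Max}_\eta M$. By (1), (2) and Corollary 3,

$$
\begin{aligned}
T\in\mathcal T_\eta&\iff T=\mathrm t_\eta M\iff v\text{ is the least point of }P_\eta,\\
M/T\in\mathcal F_\eta&\iff T=\bar{\mathrm t}_\eta M\iff v\text{ is the greatest point of }P_\eta.
\end{aligned}
$$

A polytope with vertex $v$ is contained in $v+\sum_u\mathbb R_{\ge0}(u-v)$, where $u$ runs over the vertices adjacent to $v$ [Z, Lemma 3.6]. So $v$ fails to be least in $P_\eta$ exactly when $P_\eta$ contains an edge $[u,v]$ with $u<v$. Likewise, it fails to be greatest exactly when $P_\eta$ contains such an edge with $u>v$. Thus

$$
\partial^+\sigma=\bigcup_{u<v}\sigma_{[u,v]},\qquad
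\partial^-\sigma=\bigcup_{u>v}\sigma_{[u,v]},
$$

where $u$ runs over the vertices of $P$ adjacent to $v$.

By (N), the cones $\sigma_{[u,v]}$ are exactly the facets of $\sigma$, and a relative interior point of one lies in no other. This proves 1 and 2. In 3, the cone $\tau$ is the normal cone of the smallest face containing $u$ and $v$. That face has dimension one, so it is the edge $[u,v]$, and the displayed formulas apply. ∎

## Appendix: verification of (N)

Write $P=\operatorname{conv}D$, where $D$ is a finite set of lattice points. Let $F$ be a nonempty face and choose $v\in D\cap F$. The cone $\sigma_F$ is defined by the integral system

$$
\theta(v-u)=0\quad(u\in D\cap F),\qquad \theta(v-u)\ge0\quad(u\in D\setminus F).
$$

The equations define a subspace of dimension $n-\dim F$. Making all the inequalities strict gives $\{\theta:P_\theta=F\}$, which is nonempty because $F$ is a face. This set is therefore the interior of $\sigma_F$ in that subspace, and it is dense in $\sigma_F$.

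A face of $\sigma_F$ is obtained by imposing equality for all $u$ in some subset $U\subseteq D\setminus F$. The result is $\sigma_G$, where $G$ is the smallest face of $P$ containing $F\cup U$. Every face $G\supseteq F$ arises in this way.

Similarly, $\sigma_F\cap\sigma_{F'}$ is the normal cone of the smallest face containing $F\cup F'$, so it is a face of both cones. If $\sigma_G\subseteq\sigma_F$, choosing $\theta$ with $P_\theta=G$ shows that $F\subseteq G$. The converse is immediate. Finally, $P$ has finitely many faces, and every $\theta$ lies in $\sigma_{P_\theta}$. ∎
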